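\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title{\textbf{Discrete Time Quantum Mechanics:}\\
\textbf{Stationary States and Lifetimes of Anharmonic Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{We study discrete time quantum mechanics with time step $T$ for a
confining polynomial potential of degree $D\geq 4$ in any number of dimensions.
For all $T$ outside a set of vanishing density at zero we construct an
orthonormal family of nearly stationary states, essentially complete below a
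high energy cutoff, and an operator close to the Hamiltonian which nearly
commutes with the timestep operator. The error per step is
$\exp(-cT^{-\nu}|\log T|^{-\nu-1})$, where $\nu=(D+2)/(D-2)$. We then show that
for no small $T$ can this error be reduced below $\exp(-CT^{-\nu})$. For most $T$
the levels of a quartic oscillator therefore survive for $\exp(T^{-3+o(1)})$
steps, far beyond the $\exp(c/T)$ of backward error analysis. No integrability
is assumed.}
\end{abstract}

\section{Introduction}

WHEN time is made discrete the energy of a mechanical system usually ceases to
be conserved, and something has to be found to take its place. Jaroszkiewicz and
Norton \cite{JN}, building on the classical work of Cadzow \cite{Cad} and Logan
\cite{Log}, made this a central problem of discrete time mechanics. They
quantised a class of systems which they called \textit{normal}, and described an
operator commuting with the timestep operator as \textit{compatible}. For the
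harmonic oscillator they found a compatible operator and a complete set of
stationary states, provided that the frequency lies below a cutoff of order
$1/T$. For other potentials they suggested that one might have to settle for a
perturbative approximation.

The question taken up here is how good such an approximation can be. An
equivalent question is for how many steps an energy level of the continuous time
theory survives in the discrete one.

The familiar answer is a number exponential in $1/T$. For analytic classical
systems, backward error analysis gives a modified energy which is nearly
conserved for $\exp(c/T)$ steps, as shown by Neishtadt \cite{Nei}, Benettin and
Giorgilli \cite{BG}, and Hairer and Lubich \cite{HL}. Kuwahara et al.
\cite{KMS} and Abanin et al. \cite{Aba} found the same scale for driven quantum
lattices with bounded interactions. The timestep operator of a normal system is
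the Strang splitting of the Schr\"odinger equation. For splitting methods
Dujardin and Faou \cite{DF} proved stability over exponentially long times on a
circle, with a small analytic potential and a non-resonant step. The closest
work is that of Bal \cite{Bal}, who showed that simple bound states of decaying
analytic potentials survive for at least $\exp(c/\sqrt T)$ steps, and that bound
states of rapidly decaying potentials are eventually lost. None of these results
covers a confining polynomial potential. In one dimension the timestep operator
is then a quantised H\'enon map, for which Forn\ae ss and Weickert \cite{FW,Wei}
found continuous spectrum in certain ranges of parameters.

We shall show that anharmonic quantum systems do much better than $\exp(c/T)$,
and we determine the correct exponent. For a potential of degree $D$ the number
$n_*$ of steps for which a given level survives satisfies
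\begin{equation}
\exp\left(cT^{-\nu}|\log T|^{-\nu-1}\right)\leq n_*\leq\exp\left(CT^{-\nu}\right),
\qquad \nu\equiv\frac{D+2}{D-2}.  \label{main}
\end{equation}
The upper bound holds for every small $T$. The lower bound holds outside a set
whose measure in $(0,t)$ is $O(t^A)$, where $A$ is as large as we please. The
exponent $\nu$ always exceeds one and does not depend on the dimension. It equals
three for the quartic oscillator and for $\phi^4$ theory on a finite lattice.

The reason for the gain is discreteness of the spectrum. The modified energy
fails to be conserved because the system can absorb quanta of energy $2\pi/T$.
For most $T$ there is no level at the right place to receive them, and the
system has to tunnel all the way to energies of order $T^{-\nu-1}$. There the
classical period is comparable with $T$, and the action is of order $T^{-\nu}$.

The plan of the paper is as follows. In \S 2 we set up the systems and some
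elementary estimates. In \S 3 we construct an approximate invariant, and in
\S 4 we remove the resonant time steps. These are combined in \S 5 to give the
stationary states and the nearly compatible operator (Theorem 1). In \S 6 we
prove the opposite bound (Theorem 2), and in \S 7 we deduce (\ref{main})
(Theorem 3).

\section{Normal anharmonic systems}

\subsection{Basics}

We set $\hbar=m=1$. Throughout, $V$ is a real polynomial on $\mathbb R^d$ of
degree $D\geq4$ whose homogeneous part of top degree is positive away from the
origin. The system function
\begin{equation}
F(x,y)=\frac{|x-y|^2}{2T}-\frac T2\left\{V(x)+V(y)\right\}
\end{equation}
is of the normal type of \cite{JN}, and the system amplitude
$(2\pi iT)^{-d/2}e^{iF}$ is the kernel of the timestep operator
\begin{equation}
U=e^{-iTV/2}\,e^{-iTp^2/2}\,e^{-iTV/2}.
\end{equation}
Let $\cS$ be the Schwartz space. For $\psi\in\cS$ the map $T\mapsto U\psi$ is
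smooth with values in $\cS$. We take as known that $H=\frac12p^2+V$ has discrete
spectrum, that its eigenfunctions lie in $\cS$, and that its reduced resolvent
at an eigenvalue preserves $\cS$. We write $\ind(\cdot)$ for spectral
projections, $P_E=\ind(H=E)$, and $P_{\mathcal V}$ for the orthogonal projection
on a subspace $\mathcal V$. The positive constants $c,C$ may change from line to
line.

\medskip\textbf{Definition 1: }\textit{A unit vector $\phi$ is
$\varepsilon$-stationary with phase $\lambda$, $|\lambda|=1$, if
$\|(U-\lambda)\phi\|\leq\varepsilon$.}\medskip

Since $U$ preserves inner products, two such states satisfy
\begin{equation}
|\lambda-\lambda'|\,|\langle\phi,\phi'\rangle|\leq\varepsilon+\varepsilon'.
\label{overlap}
\end{equation}

\textbf{Remark 1: }\textit{If $\mathcal V$ is finite dimensional and
$\|(1-P_{\mathcal V})UP_{\mathcal V}\|\leq\varepsilon<1$, then $\mathcal V$ has
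an orthonormal basis of $2\varepsilon$-stationary states. Indeed the compression
of $U$ to $\mathcal V$ is within $\varepsilon$ of the unitary factor in its polar
decomposition, and we diagonalise that factor.}

\subsection{Scaled co-ordinates}

For a length $L\geq1$ define
\begin{equation}
q=\frac xL,\qquad \xi=\frac p{L^{D/2}},\qquad h=L^{-(D+2)/2},\qquad
\tau=TL^{(D-2)/2}.
\end{equation}
Then $[q_j,\xi_k]=ih\delta_{jk}$, $h=(T/\tau)^\nu$ and $L^D=(\tau/T)^{\nu+1}$.
With $v(q)=L^{-D}V(Lq)$ we have
\begin{equation}
\cH\equiv L^{-D}H=\tfrac12\xi^2+v,\qquad
U=e^{-i\tau v/2h}\,e^{-i\tau\xi^2/2h}\,e^{-i\tau v/2h}.
\end{equation}
The coefficients of $v$ are bounded uniformly in $L$, and its top degree part
does not depend on $L$. The operator $\cN=\frac12(q^2+\xi^2-dh)$ has eigenvalues
$0,h,2h,\dots$, and we put $\Pi_s=\ind(\cN\leq s)$. For some $C_0>0$ and all $L$,
\begin{equation}
\cH\geq\cN-C_0,\qquad \cH\geq-CL^{-D}.  \label{lower}
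\end{equation}
The operator equations of motion say that $\Phi(a)\equiv U^{-1}aU$ acts by
\begin{equation}
\Phi(q)=q+\tau\xi-\tfrac12\tau^2\nabla v(q),\qquad
\Phi(\xi)=\xi-\tfrac12\tau\left\{\nabla v(q)+\nabla v(\Phi(q))\right\}.
\label{eom}
\end{equation}

\subsection{Polynomial operators}

A \textit{word} of length $k$ is a product of $k$ of the operators $q_j,\xi_j$.
Let $\mathcal A_k$ be the span of the words of length at most $k$. Each factor
changes $\cN$ by $\pm h$ and has norm at most $(2s+dh)^{1/2}$ on $\ran\Pi_s$. We
may therefore fix the following constants, which depend only on $V$:
\begin{gather}
R_0=C_0+3,\qquad K=1+\sup_{L\geq1}\|\cH\Pi_{R_0+1}\|,\qquad t_1=8K+11,\nonumber\\
R_1=t_1+C_0+5,\qquad R=2R_1+7,\qquad \rho=(2R+2+d)^{1/2}.
\end{gather}
For $a\in\mathcal A_k$ let $|a|_k$ be the infimum of
$\sum|c_w|\rho^{\mathrm{length}(w)}$ over all ways of writing $a=\sum c_ww$ with
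words of length at most $k$. This is a norm on $\mathcal A_k$. It is unchanged by
taking adjoints and does not increase with $k$. Leibniz's rule gives
\begin{equation}
|ab|_{k+l}\leq|a|_k|b|_l,\qquad |[a,b]|_{k+l}\leq hkl\,|a|_k|b|_l.
\label{leib}
\end{equation}
Moreover $a$ maps $\ran\Pi_s$ into $\ran\Pi_{s+kh}$, and
\begin{equation}
\|a\Pi_R\|\leq|a|_k\qquad\text{if }kh\leq1.  \label{eval}
\end{equation}

\subsection{Confinement}

We need two ways of showing that a state stays in a bounded part of phase space.
In both of them $m=\lfloor1/kh\rfloor$.

\medskip\textbf{Proposition 1: }\textit{Let $Y$ be self-adjoint and act on
$\ran\Pi_{s+1}$ as a member of $\mathcal A_k$, with $\|Y\Pi_{s+1}\|\leq B$. Then
$\|\ind(Y>2B)\Pi_s\|\leq2^{-m}$.}\medskip

This follows at once from $\|Y^m\Pi_s\|\leq B^m$.

\medskip\textbf{Proposition 2: }\textit{Let $Y$ be a symmetric member of
$\mathcal A_k$, or its compression to $\ran\Pi_R$, and let $u\in\cS$ be a unit
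eigenvector with eigenvalue $t$. Suppose that $\|Y\Pi_s\|\leq B$, where
$s\leq R$, and that $Y\geq t+1$ on the vectors annihilated by $\Pi_{s-1}$. Then
$\|(1-\Pi_s)u\|\leq(1+B^{-2})^{-m/2}$.}\medskip

To see this, put $u_j=(1-\Pi_{s-1+jkh})u$. The vector $Y(u-u_j)$ is orthogonal to
$u_{j+1}$, so for $0\leq j<m$
\[
\|u_{j+1}\|^2\leq\langle u_{j+1},(Y-t)u_{j+1}\rangle
=-\langle u_{j+1},Y(u_j-u_{j+1})\rangle\leq B\|u_{j+1}\|\,\|u_j-u_{j+1}\|.
\]
By orthogonality $\|u_j\|^2\geq(1+B^{-2})\|u_{j+1}\|^2$, and we iterate.

By (\ref{lower}), $\cH$ has $O(h^{-d})$ eigenvalues not exceeding $1$, and
Proposition 2 applies to them with $s=R_0$. Hence for small $h$
\begin{equation}
\|(1-\Pi_{R_0})\ind(\cH\leq1)\|\leq e^{-c/h}.  \label{conf}
\end{equation}

\section{An approximate Logan invariant}

In \S\S 3--5 we fix $A\geq2$ and a large integer $N$, and let $T$ range over
$[T_0/2,T_0]$, where $T_0$ is small depending on $N$. We put
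\begin{equation}
\ell=\lceil N|\log T_0|\rceil,\qquad g=D^3\ell,\qquad T_0L^{(D-2)/2}=\theta/\ell,
\end{equation}
where $\theta<1$ is a small constant depending only on $V$. Thus $L$ and $h$ are
the same throughout the interval, and
\begin{equation}
\tau\leq\theta/\ell,\qquad h=(T_0\ell/\theta)^\nu,\qquad
L^D=(\theta/T_0\ell)^{\nu+1},\qquad hg\leq T_0.  \label{sizes}
\end{equation}
Let $\cK=\ran\Pi_R$ and $\sigma=\dim\cK$. The numbers $L$, $1/h$ and $\sigma$ are
bounded by powers of $1/T_0$ which do not depend on $N$.

We write $X\approx Y$ when $\|X-Y\|\leq T_0^{N-C}$ with $C$ depending only on $V$
and $A$. Such a relation survives multiplication by a fixed power of $1/T_0$. The
integer $N$ is finally chosen larger than all the exponents that occur.

\subsection{Construction}

Expand $\log(e^{b/2}e^ae^{b/2})$ as a formal series in two non-commuting symbols.
The sum of the moduli of the coefficients of degree $j$ is at most the
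coefficient of $t^j$ in $-\log(2-e^{2t})$, and so at most $C^j$. By the
Dynkin--Specht--Wever theorem \cite{Jac}, the part of degree $j$ is unchanged if
each monomial is replaced by $1/j$ times the corresponding nested commutator.

Substitute $a=-i\tau\xi^2/2h$ and $b=-i\tau v/h$. The part of degree $j$ becomes
$-i\tau^jZ_j/h$, where $Z_j\in\mathcal A_{jD}$ is symmetric and $Z_1=\cH$.
Repeated use of (\ref{leib}) gives $|Z_j|_{jD}\leq C^jj!$. Define
\begin{equation}
Z=\sum_{j=1}^{\ell}\tau^{j-1}Z_j.
\end{equation}
Since $j!\leq2\ell^{j-2}$ for $2\leq j\leq\ell$, we can choose $\theta$ so that
for all complex $\tau$ with $|\tau|\leq3\theta/\ell$
\begin{equation}
|Z-\cH|_{D\ell}\leq C|\tau|,\qquad
\sum_{j=1}^\ell j|\tau|^{j-1}|Z_j|_{jD}\leq C.  \label{Zb}
\end{equation}

Equations (\ref{eom}) define $\Phi$ for complex $\tau$ as well, and show that
$|\Phi(a)|_{D^2k}\leq(1+C|\tau|)^k|a|_k$. Hence $Y_1\equiv\Phi(Z)-Z$ is a
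polynomial in $\tau$ with $|Y_1|_g\leq C$ on the same disc. As a formal series,
$\Phi$ is the exponential of $(i/h)\ad\sum\tau^jZ_j$, so it fixes the untruncated
sum. Therefore $Y_1$ vanishes to order $\ell$ at $\tau=0$. By Schwarz's lemma, at
the actual value of $\tau$,
\begin{equation}
|Y_1|_g\leq C3^{-\ell}\leq CT_0^N.
\end{equation}

So far this is the usual truncation of backward error analysis, stopped at an
order giving only polynomial accuracy. The gain will come from repeated
commutators. On $\cS$ we have $\ad_Z^m(U)=UY_m$, where $Y_m\in\mathcal A_{mg}$ and
\[
Y_{m+1}=[Z,Y_m]+Y_1Y_m.
\]
From (\ref{leib}), (\ref{Zb}) and $|Y_1|_g\leq hg$ we obtain
$|Y_{m+1}|_{(m+1)g}\leq Chgm|Y_m|_{mg}$, so that
\begin{equation}
|Y_m|_{mg}\leq CT_0^N(Chg)^{m-1}(m-1)!\,.  \label{Ym}
\end{equation}

\subsection{The truncated system}

Let $\sZ$ and $\sU$ be the compressions of $Z$ and $U$ to $\cK$. By (\ref{eval})
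and (\ref{Zb}), $\|\sZ\|\leq C$ and $\sZ$ is within $C\tau$ of the compression of
$\cH$. In particular $\sZ\geq-1$ and $\sZ\geq\cN-C_0-1$.

Choose $t_*\in[t_1+1,t_1+2]$ so that $\sZ$ has no eigenvalue in the open interval
from $t_*$ to $t_*+1/(\sigma+1)$, and put $P=\ind(\sZ\leq t_*)$. Proposition 2
with $s=R_1$ gives
\begin{equation}
\|(1-\Pi_{R_1})P\|\leq e^{-c/hg}.  \label{locP}
\end{equation}
Since $\Phi(\cN)$ differs from $\cN$ by $O(\tau)$ in $\mathcal A_{2D^2}$,
Proposition 1 applies to it with $s=R_1+1$ and $B=R_1+3$. This gives
\begin{equation}
\|(1-\Pi_{R-1})U\Pi_{R_1+1}\|\leq e^{-c/h}.  \label{locU}
\end{equation}

Now let $1\leq m\leq m_*\equiv\lfloor1/hg\rfloor$ and let $u$ be a unit vector in
$\ran\Pi_{R_1}$. For $j\leq m$ the vector $\sZ^ju=Z^ju$ lies in $\ran\Pi_{R_1+1}$
and has norm at most $C^j$. The operator $\sZ^{m-j}\Pi_R-\Pi_RZ^{m-j}$ vanishes on
$\ran\Pi_{R-1}$ and has norm at most $2C^{m-j}$, by (\ref{eval}) and its adjoint.
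Expanding both repeated commutators by the binomial formula and using
(\ref{locU}), we find
\[
\|\ad_{\sZ}^m(\sU)u-\Pi_RUY_mu\|\leq C^me^{-c/h}.
\]
We also have $\|\ad_{\sZ}^m(\sU)\|\leq C^m$ for every $m$. Put
\begin{equation}
\kappa=c_1/hg,
\end{equation}
with $c_1$ a small constant. Summing the exponential series and using
(\ref{Ym}) and (\ref{locP}) gives
\[
\|(e^{\kappa\sZ}\sU e^{-\kappa\sZ}-\sU)P\|\leq
C\kappa T_0^N\sum_{m=1}^{m_*}(Cc_1)^{m-1}+2e^{C\kappa-c/hg}
+\sum_{m>m_*}\frac{(C\kappa)^m}{m!}.
\]
If $c_1$ is small enough, the first sum is bounded and the last two terms are
$O(e^{-c/hg})$. Together with (\ref{locP}) and (\ref{locU}) this establishes

\medskip\textbf{Proposition 3: }\textit{For a sufficiently small $c_1$,}
\begin{equation}
e^{\kappa\sZ}\sU e^{-\kappa\sZ}P\approx\sU P,\qquad
\|(1-\Pi_R)UP\|\leq e^{-\kappa}.  \label{key}
\end{equation}

Take matrix elements of the first relation between eigenvectors of $\sZ$. Since
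$|t|\leq C|e^{\kappa t}-1|$ for bounded $t$, we get $[\sZ,\sU]P\approx0$. The gap
above $t_*$ and the second relation then give
\begin{equation}
(1-P)UP\approx0,\qquad [\sZ,M]\approx0,\qquad\text{where }M\equiv PUP.
\label{M}
\end{equation}

\textbf{Remark 2: }\textit{Conjugation by an imaginary time evolution was used
to bound transitions in energy by Arad et al. \cite{AKL}. The point of
(\ref{key}) is that an exponentially large conjugation changes $\sU$ by only a
power of $T$.}

\section{Resonant time steps}

The rate at which a phase turns as $T$ varies is governed by
\begin{equation}
G\equiv iU^{-1}\partial_TU=\tfrac12U^{-1}VU
+\tfrac12\left(p-\tfrac12T\nabla V\right)^2+\tfrac12V.  \label{G}
\end{equation}
This is a polynomial of fixed degree in $x$, $p$ and $T$. In scaled co-ordinates
it gives
\begin{equation}
\|L^{-D}\Pi_RG\Pi_R-\sZ\|\leq C\tau.  \label{GZ}
\end{equation}

\textbf{Definition 2: }\textit{Given $\delta>0$, the step $T$ is resonant if
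$\cK$ contains two $\delta$-stationary states $u,w$ with the same phase such that
$\langle u,Gu\rangle-\langle w,Gw\rangle\geq T_0$.}\medskip

Removing resonant parameters is standard in Floquet theory, for example in
\cite{DLSV}, but here we have no information about the spacing of the levels. We
use instead a quasi-orthogonality argument of the kind found by Vergini and
Saraceno \cite{VS} for billiards.

Let $\mathcal U(T)X=UXU^{-1}$, a unitary map of the Hilbert--Schmidt operators.
Its derivative is $-i\,\mathcal U(T)[G,X]$. On operators of unit Hilbert--Schmidt
norm supported in $\cK$ its second derivative is bounded by some
$B\leq T_0^{-C}$, because $\partial_T^2U=-U(G^2+i\partial_TG)$. Put
\[
\Delta_1=\frac{T_0}{3B\sigma^2},\qquad \Delta_2=\frac{12\delta\sigma^2}{T_0}.
\]
Suppose that an interval of length $\Delta_1$ contains $\sigma^2+1$ resonant
steps $T_i$ at mutual distances at least $\Delta_2$. The operators
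$X_i=|u_i\rangle\langle w_i|$ satisfy $\|\mathcal U(T_i)X_i-X_i\|\leq2\delta$ in
Hilbert--Schmidt norm. Consider the matrix
\[
\Gamma_{ij}=\langle X_i,[G(T_i),X_j]\rangle.
\]
Its rank is at most $\sigma^2$, since the $X_j$ lie in a space of that dimension.
By Definition 2, $\Gamma_{ii}\geq T_0$. For $i\neq j$ the inner product
$\langle\mathcal U(T_i)X_i,\mathcal U(T_j)X_j\rangle$ is within $4\delta$ of
$\langle X_i,X_j\rangle$. By Taylor's theorem it is also within $B(T_j-T_i)^2$ of
$\langle X_i,X_j\rangle-i(T_j-T_i)\Gamma_{ij}$. Hence
\[
|\Gamma_{ij}|\leq\frac{4\delta}{\Delta_2}+B\Delta_1=\frac{2T_0}{3\sigma^2}.
\]
The matrix is thus strictly diagonally dominant and has rank $\sigma^2+1$, a
contradiction.

It follows that the resonant steps in $[T_0/2,T_0]$ have measure at most
$2\Delta_2\sigma^2(1+T_0/\Delta_1)\leq\delta T_0^{-C_1}$, where $C_1\geq1$ does not
depend on $N$. We fix $\delta=T_0^{A+C_1}$ and let $\mathcal B$ be the union of
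the resonant sets for $T_0=2^{-j}$, $j$ large. Summing over $j$ gives

\medskip\textbf{Proposition 4: }\textit{The measure of $\mathcal B\cap(0,t)$ is
$O(t^A)$.}

\section{Stationary states}

In this section $T\notin\mathcal B$.

\subsection{Clusters}

By (\ref{M}) there is a unitary operator $\tilde U$ on $\ran P$ with
$UP\approx M\approx\tilde U$. Draw a closed disc of radius $\delta/8\sigma$ about
each eigenvalue of $\tilde U$, and call a connected component of the union a
\textit{cluster}. A cluster has diameter at most $\delta/4$, and its boundary is
at distance $\delta/8\sigma$ from the spectrum of $\tilde U$.

Let $Q$ be the spectral projection of $\tilde U$ for a cluster, and let $Q'$ be
the Riesz projection of $M$ obtained by integrating the resolvent round its
boundary. By (\ref{key}), $e^{\kappa\sZ}Me^{-\kappa\sZ}\approx\tilde U$ as well.
The resolvent identity and (\ref{M}) therefore give
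\begin{equation}
Q'\approx Q,\qquad e^{\kappa\sZ}Q'e^{-\kappa\sZ}\approx Q,\qquad [\sZ,Q]\approx0.
\label{CT}
\end{equation}
The second relation is an estimate of Combes--Thomas type \cite{CT}.

All unit vectors in $\ran Q$ are $\delta$-stationary with a common phase. Since
$T$ is not resonant, (\ref{GZ}) shows that there is a number $t_Q$ with
\begin{equation}
\|Q\sZ Q-t_QQ\|\leq C\tau.  \label{tQ}
\end{equation}
Call the cluster \textit{low} if $t_Q\leq2K+\frac32$ and \textit{high} otherwise.
On a low cluster $Q\sZ Q\leq(2K+2)Q$. As $\sZ\geq-1$, Markov's inequality gives
\[
\|\ind(\sZ>t_1)Q\|^2\leq\frac{2K+3}{t_1+1}=\frac14.
\]

Take $u\in\ran Q'$ for a low cluster and put $y=e^{\kappa\sZ}u$. Then
$y=e^{\kappa\sZ}Q'e^{-\kappa\sZ}y$, so (\ref{CT}) implies
$\|\ind(\sZ>t_1)y\|\leq\frac23\|y\|$. Consequently
\[
\|y\|\leq3\|\ind(\sZ\leq t_1)y\|\leq3e^{\kappa t_1}\|u\|.
\]
Using both parts of (\ref{key}) and $t_*\geq t_1+1$ we find
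\begin{equation}
\|(U-M)u\|\leq e^{-\kappa}\|u\|
+e^{-\kappa t_*}\|e^{\kappa\sZ}\sU e^{-\kappa\sZ}y\|\leq7e^{-\kappa}\|u\|.
\end{equation}
This is the step at which polynomial accuracy becomes exponential.

Let $\cW$ be the direct sum of the spaces $\ran Q'$ over the low clusters. It is
invariant under $M$. There are at most $\sigma$ clusters and $\|Q'\|\leq2$, so
$\|(1-P_{\cW})UP_{\cW}\|\leq14\sigma e^{-\kappa}$. By Remark 1, $\cW$ has an
orthonormal basis of $28\sigma e^{-\kappa}$-stationary states $\phi_a$, with phases
$\lambda_a$.

\subsection{Completeness and the compatible operator}

Let $u$ be a unit eigenvector of $\sZ$ with eigenvalue $t\leq2K$. On a high
cluster $Q\sZ Q\geq(2K+1)Q$, while
\[
(Q\sZ Q-t)Qu=Q[\sZ,Q]u\approx0.
\]
Hence $Qu\approx0$, and $u\approx\sum_{\mathrm{low}}Q'u\in\cW$. Proposition 1 with
$s=R_0$ and $B=K$ gives $\ind(\sZ>2K)\Pi_{R_0}\approx0$. With (\ref{conf}) we
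conclude that
\begin{equation}
(1-P_{\cW})\ind(H\leq L^D)\approx0.  \label{compl}
\end{equation}

Now define
\begin{equation}
E_a=\langle\phi_a,G\phi_a\rangle,\qquad
\hat C=\sum_aE_a|\phi_a\rangle\langle\phi_a|.
\end{equation}
Each projection in this sum commutes with $U$ up to $56\sigma e^{-\kappa}$, and
$|E_a|\leq CL^D$. Therefore $\|[\hat C,U]\|\leq e^{-\kappa/2}$.

To compare $\hat C$ with $H$, note that $(\tilde U-\lambda_a)\phi_a\approx0$. The
clusters are separated, so $Q\phi_a\approx\phi_a$ for one of them, and for this
cluster $L^{-D}E_a=t_Q+O(\tau)$ by (\ref{GZ}) and (\ref{tQ}). From (\ref{CT}) and
(\ref{tQ}) we have $\sZ P=\sum t_QQ+O(\tau)$ in norm. Finally (\ref{Zb}) and
(\ref{locP}) give $(\cH-\sZ)P=O(\tau)$. Combining these three facts,
\begin{equation}
\|(\hat C-H)P_{\cW}\|\leq C\tau L^D.  \label{CH}
\end{equation}

\subsection{The low levels}

Fix an eigenvalue $E$ of $H$, with eigenspace $\mathcal E$ of dimension $r$. The
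implied constants in this subsection may depend on $E$ and $N$.

We begin with perturbation theory to finite order, as Bal \cite{Bal} does for a
simple level. On $\cS$ there is a Taylor expansion $U\sim\sum T^kU_k$ with
$U_0=1$, $U_1=-iH$ and $U_2=-\frac12H^2$. We seek polynomials
$J=\sum T^kJ_k:\mathcal E\to\cS$ and $\Lambda=\sum T^k\Lambda_k:\mathcal E\to\mathcal E$
with $UJ=J\Lambda+O(T^N)$, starting from $J_0=\Lambda_0=1$ and $\Lambda_1=-iE$. At
order $T^{k+1}$ the condition is
\[
-i(H-E)J_k-\Lambda_{k+1}=\sum_{j=2}^kJ_{k+1-j}\Lambda_j-\sum_{j=2}^{k+1}U_jJ_{k+1-j}.
\]
This determines $\Lambda_{k+1}$ and a $J_k$ with $P_EJ_k=0$, and it gives $J_1=0$.

By Remark 1, $J\mathcal E$ has an orthonormal basis of $O(T^N)$-stationary states
$w_i$. Each differs from a unit vector of $\mathcal E$ by $O(T^2)$ in $\cS$. Their
phases are therefore $\mu_i=e^{-iTE}+O(T^2)$, and
$\langle w_i,Gw_i\rangle=E+O(T)$. Since the $w_i$ are bounded in $\cS$, both
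$(1-\Pi_R)w_i$ and $\ind(H>L^D)w_i$ are smaller than any power of $T$.

Let $S$ be the set of $a$ such that $|\lambda_a-\mu_i|\leq\delta/2$ for some $i$,
and let $P_E'$ project on the span of these $\phi_a$. By (\ref{overlap}) and
(\ref{compl}), $(1-P_E')w_i=O(T^2)$. Thus $(1-P_E')P_E=O(T^2)$, and $S$ has at
least $r$ elements.

For $a\in S$ we apply non-resonance to $\phi_a$ and the normalised vector
$\Pi_Rw_i$, obtaining $E_a=E+O(T)$. Put $\phi'=e^{-iTV/2}\phi_a$. From (\ref{G}),
\[
E_a-\langle\phi',H\phi'\rangle=\tfrac12\left\{\langle U\phi_a,VU\phi_a\rangle
-\langle\phi_a,V\phi_a\rangle\right\}\approx0,
\]
so $\phi'$ has mean energy $E+O(T)$. An eigenvector of $H$ with eigenvalue $E'<E$
is $O(T^3)$-stationary with phase $e^{-iTE'}$. By (\ref{overlap}) its overlap
with $\phi_a$ is $O(T^2)$, and so its overlap with $\phi'$ is $O(T)$. The value
of the mean energy now forces $\|\ind(H>E)\phi'\|^2=O(T)$. Hence
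$\|P_E\phi_a\|\to1$ uniformly for $a\in S$. Since $\sum_a\|P_E\phi_a\|^2\leq r$, the
set $S$ has exactly $r$ elements for small $T$, and $\|P_E'-P_E\|=O(T^2)$.

It remains to fix $N$ and express the constants in terms of $T$. By
(\ref{sizes}), both $L^D$ and $\kappa/T$ are comparable with
$(T|\log T|)^{-\nu-1}$, and $\tau=O(1/|\log T|)$. We have proved

\medskip\textbf{Theorem 1: }\textit{Given $V$ and $A\geq2$, there are constants
$c,C>0$ and a set $\mathcal B$, of measure $O(t^A)$ in $(0,t)$, with the
following property. Put}
\begin{equation}
E_T=c\,(T|\log T|)^{-\nu-1}.
\end{equation}
\textit{For all small $T\notin\mathcal B$ there are finitely many orthonormal
$e^{-TE_T}$-stationary states $\phi_a$, spanning a space $\cW$, and real numbers
$E_a$, such that}

\textbf{i)} $\|(1-P_{\cW})\ind(H\leq E_T)\|\leq T^A$;

\textbf{ii)} \textit{the operator $\hat C=\sum E_a|\phi_a\rangle\langle\phi_a|$
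satisfies}
\[
\|[\hat C,U]\|\leq e^{-TE_T},\qquad \|(\hat C-H)P_{\cW}\|\leq CE_T/|\log T|;
\]

\textbf{iii)} \textit{for each eigenvalue $E$ of $H$, and $T$ small depending on
$E$, there is a subfamily with $E_a=E+O(T)$ whose span has projection
$P_E+O(T^2)$.}

\section{Escape}

We now show that the exponent $\nu$ cannot be increased. No condition is placed
on $T$ except that it be small. In this section we take $\tau=1$, so that
$h=T^\nu$ and $L^D=T^{-\nu-1}$. Put $W=q^2-v$, and let $\cF$ be the Fourier
transform with kernel $(2\pi h)^{-d/2}e^{-iq\cdot q'/h}$. Up to a constant phase,
\begin{equation}
U=e^{iW/2h}\,U_{\circ}\,e^{-iW/2h},\qquad U_{\circ}\equiv\cF e^{iW/h}.
\label{conj}
\end{equation}
By Euler's identity for the top degree part of $v$, there is a constant
$\Theta\geq8$, independent of $L$, such that
\begin{equation}
8\Theta^{-1}|q|^{D-1}\leq|\nabla W(q)|\leq\tfrac18\Theta|q|^{D-1}
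\qquad\text{for }|q|\geq\Theta.  \label{grad}
\end{equation}
Classically, points far enough out escape in one direction of time or the other,
as in the filtration of H\'enon maps \cite{FM}. We need a quantum version of this
with very small errors.

\subsection{An oscillatory integral}

Let $\gamma(q)$ be the multiple of $\exp(-h^{-1}\sum_jq_j^D)$ with unit integral.
Suppose that $|q'|\geq1$ and that the vector $\Xi=\nabla W(q')-\zeta$ satisfies
$|\Xi|\geq|q'|^{D-1}/\Theta$. We claim that
\begin{equation}
\left|\int\gamma(q-q')\,e^{i(W(q)-\zeta\cdot q)/h}\,dq\right|
\leq C\exp\left(-c|\Xi|^{D/(D-1)}/h\right).  \label{osc}
\end{equation}
The integrand is entire and decays rapidly in horizontal strips. We may therefore
shift the contour to $q=q'+u+iy$, with $u$ real and $y=t\Xi/|\Xi|$. By Young's
inequality,
\[
|\nabla W(q'+z)-\nabla W(q')|\leq\frac{|q'|^{D-1}}{2\Theta}+C|z|^{D-1}
\qquad(z\in\mathbb C^d).
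\]
Integrating in the imaginary direction gives
$\operatorname{Im}(W(q)-\zeta\cdot q)\geq\frac12t|\Xi|-Ct(|u|+t)^{D-1}$. Also
$\operatorname{Re}\sum(u_j+iy_j)^D\geq\sum u_j^D-Ct(|u|+t)^{D-1}$. A second use of
Young's inequality bounds the sum of these two quantities from below by
\[
\tfrac12\sum_ju_j^D+\tfrac12t|\Xi|-Ct^D.
\]
Taking $t$ to be a small multiple of $|\Xi|^{1/(D-1)}$ and integrating over $u$
proves (\ref{osc}).

\subsection{Outgoing states}

Let $r_0\geq\Theta^2$ be a large constant. Until it is fixed, $c$ and $C$ are
independent of it. Put $s_0=b_0=r_0^2$ and
\[
r_{j+1}=r_j^{D-1}/\Theta,\qquad s_{j+1}=\Theta s_j^{D-1},\qquad b_{j+1}=2s_j.
\]
The ratio $\varrho_j=r_{j+1}/s_j$ satisfies $\varrho_0\geq\Theta$ and
$\varrho_{j+1}=\varrho_j^{D-1}/\Theta^2$, so $\varrho_j\geq\Theta$ for all $j$.
Thus $b_j\leq r_{j+1}$, and the shells $S_j=\{r_j/2\leq|q|\leq2s_j\}$ are
disjoint.

Let $\chi_j$ be the convolution of $\gamma$ with the indicator function of
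$\{r_j\leq|q|\leq s_j\}$. Then $0\leq\chi_j\leq1$, and at distance $t$ from the
boundary of that set $\chi_j$ differs from the indicator by at most
$Ce^{-ct^D/h}$. Define the contractions
\[
\sA_j=\chi_j(q)\,\ind(|\xi|\leq b_j).
\]
The Fourier transform exchanges $q$ and $\xi$ up to a sign. With
$\Omega=\{|\xi|<2r_{j+1}\}\cup\{|\xi|>s_{j+1}/2\}$ we therefore have
\begin{align*}
\|(1-\sA_{j+1})U_\circ\sA_j\|
&\leq\|(1-\chi_{j+1}(\xi))e^{iW/h}\sA_j\|+\|\ind(|q|>b_{j+1})\chi_j(q)\|\\
&\leq\|\ind(\xi\in\Omega)\,e^{iW/h}\chi_j(q)\,\ind(|\xi|\leq b_j)\|+Ce^{-cr_j^D/h}.
\end{align*}
In the momentum representation the last operator is a restricted convolution.
Only momentum transfers $\zeta$ with $|\zeta|\leq3r_{j+1}$ or
$|\zeta|\geq s_{j+1}/4$ occur. For these, and for $r_j\leq|q'|\leq s_j$,
inequality (\ref{grad}) gives $|\nabla W(q')-\zeta|\geq|q'|^{D-1}/\Theta$. The norm
of the operator is at most the integral of the modulus of its kernel over such
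$\zeta$. By (\ref{osc}) this is at most
\[
Ch^{-d}\int_{|q'|\geq r_j}dq'\int_{|\Xi|\geq|q'|^{D-1}/\Theta}d\Xi\;
e^{-c|\Xi|^{D/(D-1)}/h}\leq Ce^{-cr_j^D/h}.
\]

For a unit vector $f$ put $f_0=\sA_0f$ and $f_{j+1}=\sA_{j+1}U_\circ f_j$. We have
just shown that $\|f_{j+1}-U_\circ f_j\|\leq Ce^{-cr_j^D/h}$, and these errors are
summable. So for every $k$ the vector $U_\circ^kf_0$ is within $Ce^{-cr_0^D/h}$ of
a vector of norm at most one supported in $S_k$.

Now let $\psi$ be a unit vector with $\|(U_\circ-\lambda)\psi\|\leq\varepsilon$,
$|\lambda|=1$. Then
\[
|\langle f_0,\psi\rangle|\leq|\langle U_\circ^kf_0,\psi\rangle|+k\varepsilon
\leq\|\ind(q\in S_k)\psi\|+Ce^{-cr_0^D/h}+k\varepsilon.
\]
The shells are disjoint, so $\|\ind(q\in S_k)\psi\|\leq\varepsilon^{1/3}$ for some
$k\leq\varepsilon^{-2/3}$. Hence
\begin{equation}
|\langle\sA_0f,\psi\rangle|\leq2\varepsilon^{1/3}+Ce^{-cr_0^4/h}.  \label{out}
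\end{equation}

\subsection{Coherent states}

For $z=z'+iz''\in\mathbb C^d$ let
$g_z(q)=(\pi h)^{-d/4}\exp(-|q-z'|^2/2h+iz''\cdot q/h)$. Put $r=100r_0$ and
$\varepsilon=e^{-6r^2/h}$. If $|z|\leq2r$ and $|z'|\geq2r_0$, the Gaussian tails
give
\[
\|(1-\sA_0)g_z\|\leq e^{-(|z'|-2r_0)^2/2h}+Ce^{-cr_0^4/h},
\]
the first term coming from the region $|q|\leq2r_0$. Take $r_0$ so large that
$cr_0^4\geq2r^2$ here and in (\ref{out}). Then
\begin{equation}
|\langle g_z,\psi\rangle|\leq C\exp\left\{-(|z'|-2r_0)^2/2h\right\}.  \label{coh}
\end{equation}

Next we reverse time. Conjugating the relation
$\cF e^{iW/h}\psi=\lambda\psi+O(\varepsilon)$ shows that
$\|(U_\circ-\lambda)\cF\bar\psi\|\leq\varepsilon$ too. The map
$\psi\mapsto\cF\bar\psi$ is antiunitary, and it sends $g_z$ to a coherent state
with position $-z''$ and momentum $-z'$. Thus (\ref{coh}) also holds with $z''$
in place of $z'$.

The two bounds are combined in the manner of Hardy's uncertainty principle
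\cite{Har}. If $\psi_\alpha$ are the coefficients of $\psi$ in the Hermite basis,
then \cite{Bar}
\[
|\langle g_z,\psi\rangle|=e^{-|z|^2/4h}\,|\beta(\bar z)|,\qquad
\beta(w)=\sum_\alpha\frac{\psi_\alpha w^\alpha}{\sqrt{\alpha!\,(2h)^{|\alpha|}}},
\]
and $\beta$ is entire. Take $|w_0|\leq r_0$ and consider the circle
$w=w_0+(re^{i\varphi},0,\dots,0)$. With
$m(\varphi)=\max(|\cos\varphi|,|\sin\varphi|)$, the two forms of (\ref{coh}) give
\[
\log|\beta(w)|\leq C+\frac{r^2}{4h}\left\{(1.01)^2-2\,(m(\varphi)-0.03)^2\right\}.
\]
The mean of $m^2$ is $\frac12+\frac1\pi$, and $(m-0.03)^2\geq m^2-0.06$. The mean
of the expression in braces is therefore less than $-0.4$. As $\log|\beta|$ is
subharmonic on complex lines, $|\beta(w_0)|\leq Ce^{-r^2/10h}$.

Cauchy's inequality on the polydisc of radius $r_0/\sqrt d$, together with
$\alpha!\leq|\alpha|^{|\alpha|}$, gives the same bound for $|\psi_\alpha|$
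whenever $2dh|\alpha|\leq r_0^2$. Hence
\begin{equation}
\|\Pi_{r_0^2/2d}\,\psi\|\leq Ch^{-d/2}e^{-r^2/10h}.  \label{small}
\end{equation}

Finally we return to $U$ by (\ref{conj}). The operator
\[
e^{iW/2h}\cN e^{-iW/2h}=\tfrac12\left\{q^2+(\xi-\tfrac12\nabla W)^2-dh\right\}
\]
has norm at most some $B$ on $\ran\Pi_{R_0+1}$, uniformly in $L$. Proposition 1
and (\ref{conf}) give
$\|(1-\Pi_{2B})e^{-iW/2h}\ind(\cH\leq1)\|\leq e^{-c/h}$. We fix $r_0$ with
$r_0^2\geq4dB$. Then by (\ref{small}) every $\varepsilon$-stationary state $\Psi$
satisfies $\|\ind(\cH\leq1)\Psi\|\leq e^{-c/h}$. For any other unit vector,
$\varepsilon^{-1}\|(U-\lambda)\Psi\|>1$. The two cases together give

\medskip\textbf{Theorem 2: }\textit{There are constants $c,C>0$, depending only
on $V$, such that for all small $T$, all $|\lambda|=1$ and all
$\Psi\in L^2(\mathbb R^d)$,}
\begin{equation}
\|\ind(H\leq T^{-\nu-1})\Psi\|\leq e^{-cT^{-\nu}}\|\Psi\|
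+e^{CT^{-\nu}}\|(U-\lambda)\Psi\|.  \label{T2}
\end{equation}

\section{Lifetimes}

\textbf{Definition 3: }\textit{The lifetime $n_*(T)$ of a unit eigenvector $\psi$
of $H$ with eigenvalue $E$ is the least $n\geq1$ such that
$\|P_EU^n\psi\|\leq\frac12$.}\medskip

For $T\notin\mathcal B$, the projection $P_E'$ of Theorem 1 (iii) satisfies
$\|(1-P_E')U^nP_E'\|\leq Cne^{-TE_T}$. Hence
\begin{equation}
\|(1-P_E)U^n\psi\|=O(T^2)\qquad\text{for }0\leq n\leq e^{TE_T/2}.  \label{stay}
\end{equation}

In the other direction, let $\psi$ be any unit vector. For each $n$th root of
unity $\lambda$ put $\Psi_\lambda=n^{-1/2}\sum_{k<n}\lambda^{-k}U^k\psi$. Then
$\|(U-\lambda)\Psi_\lambda\|\leq2n^{-1/2}$. Parseval's identity gives
$\sum_\lambda\|X\Psi_\lambda\|^2=\sum_{k<n}\|XU^k\psi\|^2$ for every bounded $X$.
Squaring (\ref{T2}) and summing over $\lambda$, we find
\begin{equation}
\frac1n\sum_{k<n}\|\ind(H\leq T^{-\nu-1})U^k\psi\|^2
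\leq2e^{-2cT^{-\nu}}+\frac8n\,e^{2CT^{-\nu}}.  \label{leave}
\end{equation}
The right hand side is less than $\frac14$ when $n\geq e^{3CT^{-\nu}}$ and $T$ is
small. Renaming the constants, we obtain the result announced in the
introduction.

\medskip\textbf{Theorem 3: }\textit{For every eigenvector of $H$ the upper bound
in (\ref{main}) holds for all small $T$, and the lower bound holds for all small
$T\notin\mathcal B$. In particular}
\begin{equation}
\lim_{T\to0,\;T\notin\mathcal B}\frac{\log\log n_*(T)}{\log(1/T)}=\frac{D+2}{D-2}.
\end{equation}

\textbf{Remark 3: }\textit{At energy $E$ the classical frequency scale is
$\omega\sim E^{1/(\nu+1)}$. The cutoff in Theorem 1 thus corresponds to
$T\omega\sim1/|\log T|$, and that in Theorem 2 to $T\omega\sim1$. They are the
anharmonic counterparts of the boundary of the elliptic regime found in
\cite{JN}.}

\section{Concluding remarks}

For the harmonic oscillator, discrete time mechanics provides a compatible
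operator and a complete set of stationary states. We have seen that for most time
steps both persist, below a cutoff, for every anharmonic system of the class in
\S 2, with an error of $\exp(-T^{-\nu+o(1)})$ per step. By Theorem 2 the exponent
$\nu$ is the best possible.

Several questions are not settled here. The two bounds in (\ref{main}) differ by
a power of $|\log T|$ in the exponent. We have not shown that the exceptional set
$\mathcal B$ is needed, although we expect resonant absorption to shorten the
lifetime at some steps. The constants depend on $d$, so the results apply to a
field on a finite lattice but say nothing about the limit of infinitely many
degrees of freedom. Lastly, the straight virtual paths of \cite{JN} give
anharmonic system functions which are not normal, and their quantisation lies
outside the present treatment.

\begin{thebibliography}{99}
\bibitem{JN} G. Jaroszkiewicz and K. Norton, Principles of discrete time
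mechanics: I. Particle systems, J. Phys. A \textbf{30} (1997) 3115.
\bibitem{Cad} J. A. Cadzow, Int. J. Control \textbf{11} (1970) 393.
\bibitem{Log} J. D. Logan, Aequationes Math. \textbf{9} (1973) 210.
\bibitem{Nei} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48} (1984) 133.
\bibitem{BG} G. Benettin and A. Giorgilli, J. Stat. Phys. \textbf{74} (1994) 1117.
\bibitem{HL} E. Hairer and C. Lubich, Numer. Math. \textbf{76} (1997) 441.
\bibitem{KMS} T. Kuwahara, T. Mori and K. Saito, Ann. Phys. \textbf{367} (2016) 96.
\bibitem{Aba} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math.
Phys. \textbf{354} (2017) 809.
\bibitem{DF} G. Dujardin and E. Faou, Long time behavior of splitting methods
applied to the linear Schr\"odinger equation, C. R. Acad. Sci. Paris, Ser. I
\textbf{344} (2007) 89.
\bibitem{Bal} G. Bal, Scattering theory and uniform-in-time convergence of
splitting methods for the Schr\"odinger equation, arXiv:2611.35474 (2026).
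\bibitem{FW} J. E. Forn\ae ss and B. Weickert, A quantized H\'enon map, Discrete
Contin. Dyn. Syst. \textbf{6} (2000) 723.
\bibitem{Wei} B. Weickert, Spectral properties and dynamics of quantized H\'enon
maps, Trans. Amer. Math. Soc. \textbf{356} (2004) 4951.
\bibitem{Jac} N. Jacobson, \textit{Lie Algebras} (Interscience, 1962), Chapter V.
\bibitem{AKL} I. Arad, T. Kuwahara and Z. Landau, J. Stat. Mech. (2016) 033301.
\bibitem{DLSV} P. Duclos, O. Lev, P. \v S\v tov\'\i\v cek and M. Vittot, Weakly
regular Floquet Hamiltonians with pure point spectrum, arXiv:math-ph/0103041.
\bibitem{VS} E. Vergini and M. Saraceno, Phys. Rev. E \textbf{52} (1995) 2204.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34} (1973) 251.
\bibitem{FM} S. Friedland and J. Milnor, Ergodic Theory Dynam. Systems \textbf{9}
(1989) 67.
\bibitem{Har} G. H. Hardy, J. London Math. Soc. \textbf{8} (1933) 227.
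\bibitem{Bar} V. Bargmann, Commun. Pure Appl. Math. \textbf{14} (1961) 187.
\end{thebibliography}

\end{document}
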